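\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Sharp noncommutative spherical ergodic theorems]{The sharp range in the noncommutative ergodic theorems for spherical means on the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55, 42B25; Secondary 46L51, 37A15}
\keywords{Noncommutative $L_p$ space, Heisenberg group, spherical means, local smoothing, maximal ergodic theorem, individual ergodic theorem}

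\begin{abstract}
We show that, for every $n\ge1$, the spherical means on the Heisenberg group $H^n$ satisfy the maximal ergodic inequality for all trace preserving actions on noncommutative $L_p$ spaces if and only if $p>2n/(2n-1)$. The individual ergodic and differentiation theorems hold in the same range. The previous result was Hong's, for $n\ge2$ and $p>(2n-1)/(2n-2)$. The main case is $n=1$, where no finite exponent was known. It follows from a local smoothing estimate for operator-valued circular averages.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_r$ be the uniform probability measure on the horizontal sphere $\{(\zeta,0):|\zeta|=r\}$ of the Heisenberg group $H^n$. For measure preserving actions and $n\ge2$, Nevo and Thangavelu \cite{NeTh} proved the maximal ergodic theorem for $(\sigma_r)$ when $p>(2n-1)/(2n-2)$. The sharp range $p>2n/(2n-1)$ was found by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaTh}. The case $n=1$ remained open much longer. Beltran, Guo, Hickman and Seeger \cite{BGHS} treated radial functions, and very recently Li, Song, Wang and Wang \cite{LSWW} proved that the scalar maximal operator on $H^1$ is bounded exactly for $p>2$.

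For actions on von Neumann algebras, Hong \cite{Hon} built on the work of Junge and Xu \cite{JX} to obtain the Nevo--Thangavelu range for $n\ge2$. He reached $p>2n/(2n-1)$ for large radii on the reduced Heisenberg group, again for $n\ge2$. Later progress concerns Euclidean space. Hong, Lai and Wang \cite{HLW} proved the operator-valued form of Bourgain's circular maximal theorem. Lai and Liu obtained sharp local smoothing in the plane \cite{LL2} and maximal inequalities for hypersurfaces with rotational curvature \cite{LL1}. These results do not cover the horizontal spheres, which have codimension two.

In this paper we obtain the whole range, for all $n\ge1$ and all actions. When $n\ge2$, it is enough to combine a decomposition in the radius with a sharp $L_2$ estimate, in the spirit of \cite{MS,NaTh}. Most of the work concerns $n=1$, where, as in \cite{MSS}, we need a local smoothing estimate.

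The scalar proof in \cite{LSWW} relies on the multilinear restriction theorem \cite{BCT} and on pointwise selections, for which we know no operator-valued substitute. We use instead $L_2$ orthogonality and the positivity of $\tau(ab)$ for $a,b\ge0$, together with a splitting into high and low frequencies like that of \cite{GWZ}. This reduces a fourth moment to two terms. The first involves wave packets lying along one of the two families of planes in the frequency cone. Those planes, the restricted fourth moment, and the iteration of an incidence relation in dimension five all appear in \cite{LSWW}; the iteration method goes back to \cite{CNSW}. The second term requires a new Kakeya type inequality for operator-valued measures. We derive it from a cubic trace, by a Cauchy--Schwarz argument modelled on \cite{CLTT}.

\section{Preliminaries, framework, and statement of results}

\subsection{Vector-valued noncommutative $L_p$-spaces}
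Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We refer to \cite{PX} for the spaces $L_p(\M)$ and their interpolation, and we write $|x|^2=x^*x$. Norms of operator-valued functions are taken with respect to $\int\otimes\tau$.

The norm of $L_p(\M;\ell_\infty)$ is denoted by $\|\sup^+_rx_r\|_p$. For a self-adjoint family it is the infimum of $\|a\|_p$ over all $a$ such that $-a\le x_r\le a$ for every $r$. These spaces form a complex interpolation scale \cite[Proposition 2.5]{JX}. For $p\ge2$, the \emph{column norm} of $(x_r)$ is $\|\sup^+_r|x_r|^2\|_{p/2}^{1/2}$. It dominates the maximal norm of a self-adjoint family.

We use the following facts without comment.
\begin{itemize}
\item For scalar $\chi$ one has $|\int\chi f|^2\le\int|\chi|\cdot\int|\chi|\,|f|^2$. More generally, Plancherel's theorem and scalar weighted $L_2$ estimates hold as operator inequalities, as is seen by applying them to $f(\cdot)v$ for a vector $v$.
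\item If $-b\le a\le b$ and $c\ge0$, then $|\tau(ac)|\le\tau(bc)$ and $\|a\|_2\le\|b\|_2$.
\item One has $\|a\|_2^2\le\|a\|_\infty\|a\|_1$.
\end{itemize}

\subsection{Framework}
The group law of $H^n=\mathbb C^n\times\R$ is
$$(\zeta,t)(\zeta',t')=(\zeta+\zeta',\,t+t'+\tfrac12\operatorname{Im}\zeta\cdot\bar\zeta').$$
An \emph{action} $\alpha$ is a weak* continuous homomorphism from $H^n$ to the trace preserving automorphisms of $\M$. We put $\alpha(\mu)=\int\alpha(g)\,d\mu(g)$, and denote by $\E$ the projection of $L_p(\M)$ onto the invariant elements.

A family $x_r$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.) if for each $\ve>0$ there is a projection $e$ with $\tau(1-e)<\ve$ and $\|e(x_r-x)e\|_\infty\to0$. It converges \emph{almost uniformly} (a.u.) if we can achieve $\|(x_r-x)e\|_\infty\to0$.

\subsection{Statement of results}

\begin{theorem}\label{thm:max}
Let $n\ge1$ and $2n/(2n-1)<p\le\infty$. For every action $\alpha$ of $H^n$,
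\begin{equation}\label{eq:max}
\Big\|{\sup_{r>0}}^+\alpha(\sigma_r)x\Big\|_p\le C_p\|x\|_p,\qquad x\in L_p(\M),
\end{equation}
where $C_p$ depends only on $p$. For $p>2$ the same estimate holds for the column norm. For $1\le p\le2n/(2n-1)$, inequality \eqref{eq:max} fails for some action.
\end{theorem}

\begin{theorem}\label{thm:ind}
Let $n\ge1$, $2n/(2n-1)<p<\infty$ and $x\in L_p(\M)$. Then $\alpha(\sigma_r)x$ converges b.a.u.\ to $\E x$ as $r\to\infty$, and to $x$ as $r\to0$. If $p>2$, both limits hold a.u.
\end{theorem}

An action of the reduced Heisenberg group lifts to $H^n$, so both theorems apply to it, for all radii and all $n\ge1$. They also apply to the tensor product actions and the commuting crossed product actions considered in \cite{Hon}.

Section 3 contains the spectral estimates. In Section 4 we prove Theorem \ref{thm:max}, assuming a local estimate on $H^1$ which is established in Section 5. Theorem \ref{thm:ind} is proved in Section 6. The letter $\eta$ denotes a positive exponent, independent of $\M$, which may decrease from line to line.

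\section{Spherical spectral theory}

We recall some standard facts from \cite{NeTh,Tha}. For radial measures $\mu$, the operators $\alpha(\mu)$ on $L_2(\M)$ have a joint spectral resolution over the bounded spherical functions. The multiplier of $\alpha(\sigma_r)$ is $\varphi(r)$, where $\varphi$ is the even solution of
$$\varphi''+\frac{2n-1}r\varphi'+\Big(E-\frac{\lambda^2r^2}4\Big)\varphi=0,\qquad\varphi(0)=1.$$
Here either $\lambda\ne0$ and $E=(2j+n)|\lambda|$ with $j\ge0$ an integer (Laguerre case), or $\lambda=0$ and $E\ge0$ (Bessel case). The spectral projection of $\{E=0\}$ is $\E$. The heat kernels of the sub-Laplacian are radial probability measures. They give contractions $T_t$ of all $L_p(\M)$, with multipliers $e^{-tE}$.

\begin{lemma}\label{lem:sph}
Let $0\le m\le n$, $R>0$ and $\xi=\sqrt ER$. If $\xi\lesssim1$, then $|(r\partial_r)^m(\varphi-1)|\lesssim\xi^2$ on $[R,2R]$. If $\xi\ge1$, then
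$$\int_R^{2R}|(r\partial_r)^m\varphi|^2\,\frac{dr}r\lesssim\xi^{2m-2n+1}.$$
\end{lemma}

\begin{proof}
By scaling we may take $E=1$. Put $a=|\lambda|/2\le1/2$. For bounded $R$ both claims follow from the power series of $\varphi$.

The function $v=r^{n-1/2}\varphi$ solves $v''+Qv=0$, where $Q=1-a^2r^2-b_nr^{-2}$ for a constant $b_n$. For a suitable $r_0$, we have $Q\ge1/2$ and $Q'\le Cr^{-3}$ on $[r_0,(2a)^{-1}]$. Since $(v'^2+Qv^2)'=Q'v^2$, Gronwall's lemma bounds $v$ and $v'$ there, and the equation bounds the higher derivatives. This settles the case $R\le(4a)^{-1}$.

Otherwise we are in the Laguerre case, with $a^{-1}\sim j+1$. The orthogonality relations of the Laguerre polynomials give $\int|\varphi|^2r^{2n-1}dr\sim a^{-1}$. As a function on $\R^{2n}$, $\varphi$ is an eigenfunction of level $2j$ of the Hermite operator $-\Delta+a^2r^2$. Moreover $r\partial_r$ is a quadratic polynomial in the creation and annihilation operators, so each application of it costs $O(j+1)$ in $L_2$. The integral is therefore $O(R^{-2n}a^{-2m-1})=O(R^{2m+1-2n})$.
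\end{proof}

For real $\psi\in C_c^\infty(\R)$ and $k\ge0$ put
$$B_k^\psi(r)=\int\psi(s)\,\alpha(\sigma_{r\exp(2^{-k}s)})\,ds.$$
We call $\psi$ \emph{admissible} if its moments of order less than $n$ vanish. In that case we apply Lemma \ref{lem:sph} with $m=0$ and, after $n$ integrations by parts, with $m=n$. It shows that the multiplier $b(r)$ of $B_k^\psi(r)$ satisfies
\begin{equation}\label{eq:mult}
\int_R^{2R}|b(r)|^2\,\frac{dr}r\lesssim\min\big(\xi^{1-2n},\,2^{-2nk}\xi\big),\qquad\xi=\sqrt ER.
\end{equation}
Summing over dyadic $R$ gives
\begin{equation}\label{eq:L2}
\int_0^\infty\|B_k^\psi(r)x\|_2^2\,\frac{dr}r\lesssim2^{-k(2n-1)}\|x\|_2^2.
\end{equation}

\section{Maximal ergodic theorems I}

Theorem \ref{thm:max} will be deduced from the next proposition.

\begin{proposition}\label{pro:global}
Let $n\ge1$ and $2<p<\infty$, and let $\psi$ be admissible. There is $\eta=\eta(p)>0$ such that
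$$\int_0^\infty\|B_k^\psi(r)x\|_p^p\,\frac{dr}r\lesssim2^{-k(1+\eta)}\|x\|_p^p,\qquad k\ge1.$$
\end{proposition}

For $n=1$ it depends on the following local smoothing estimate.

\begin{proposition}\label{pro:local}
For every action of $H^1$ and $|s|\le1$,
$$\int_1^2\|\alpha(\sigma_{re^s})x-\alpha(\sigma_r)x\|_3^3\,dr\lesssim|s|^{1+\eta}\|x\|_3^3.$$
\end{proposition}

We also need an $L_p$ version of \cite[Lemma 6.5]{Hon}.

\begin{lemma}\label{lem:sob}
Let $p\ge2$ and $\ell>0$. If $G$ is a $C^1$ function from a line or half-line to $L_p(\M)$, then
$$\Big\|{\sup_s}^+|G(s)|^2\Big\|_{p/2}^{p/2}\lesssim\ell^{-1}\int\|G\|_p^p+\ell^{p-1}\int\|G'\|_p^p.$$
\end{lemma}

\begin{proof}
Divide the domain into intervals $I$ of length $\ell$. On $I$ we have
$$|G|^2\le a_I:=2\ell^{-1}\int_I|G|^2+2\ell\int_I|G'|^2.$$
Since $t^{2/p}$ is operator monotone, $a=(\sum_Ia_I^{p/2})^{2/p}$ dominates every $a_I$. Now $\|a\|_{p/2}^{p/2}=\sum_I\|a_I\|_{p/2}^{p/2}$, and we conclude by the inequalities of Minkowski and H\"older.
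\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
We may assume $p<\infty$ and $x\ge0$. Choose a real $\psi_0\in C_c^\infty$ with integral one and vanishing moments of orders $1,\dots,n$. Then $\psi=\psi_0-\frac12\psi_0(\cdot/2)$ and $\psi'$ are admissible. With $B_0=B_0^{\psi_0}$ and $B_k=B_k^\psi$ for $k\ge1$, we have
$$\alpha(\sigma_r)x=\sum_{k\ge0}B_k(r)x,\qquad r\partial_rB_k=-2^kB_k^{\psi'}\quad(k\ge1).$$

Let $\mu_r=r^{-1}\int_0^r\sigma_s\,ds$. The family $\alpha(\mu_r)$ satisfies the maximal inequality for every $p>1$, being an average of one-parameter ergodic means (\cite{JX}, \cite[Theorem 5.4]{Hon}). Since $\pm B_k(r)x\lesssim2^k\alpha(\mu_{Cr})x$, we get
\begin{equation}\label{eq:crude}
\Big\|{\sup_r}^+B_k(r)x\Big\|_p\lesssim2^k\|x\|_p,\qquad p>1.
\end{equation}
Since $|B_0(r)x|^2\lesssim\alpha(\mu_{Cr})(|x|^2)$, the family $B_0$ is also bounded in column norm for $p>2$.

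For $k\ge1$ we apply Lemma \ref{lem:sob} in the variable $\log r$, with $\ell=2^{-k}$. By Proposition \ref{pro:global}, the column norm of $B_k(\cdot)x$ is $O(2^{-k\eta}\|x\|_p)$ for $p>2$. By \eqref{eq:L2}, it is $O(2^{-k(n-1)}\|x\|_2)$ for $p=2$. When $n\ge2$, interpolating the latter bound with \eqref{eq:crude} for $p$ close to $1$ gives geometric decay of the maximal norm for $2n/(2n-1)<p\le2$. Summing over $k$ proves the estimates, with constants that may depend on $n$.

To remove this dependence, let $m\le n$ be minimal with $p>2m/(2m-1)$. The measure $\sigma_r$ is the average, over the complex subspaces $V\subset\mathbb C^n$ of dimension $m$, of the spherical measures of the subgroups $V\times\R\cong H^m$. So the constant for $H^m$ is valid for $H^n$.

Finally, let $H^n$ act on $L_\infty(\mathbb C^n)$ by translation. Then $\alpha(\sigma_r)$ is the Euclidean spherical mean. Stein's example $|\zeta|^{1-2n}(\log1/|\zeta|)^{-1}1_{|\zeta|<1/2}$ shows that \eqref{eq:max} fails for $p\le2n/(2n-1)$.
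\end{proof}

\subsection{Proof of Proposition \ref{pro:global}}
For $n\ge2$, interpolate \eqref{eq:L2} with the trivial $L_\infty$ bound. For $n=1$, the same two bounds reduce the claim to $p=3$.

For $l\in\mathbb Z$ put $\Pi_l=T_{4^{l-2k}}-T_{4^{l+2k}}$. The spectral theorem gives $\sum_l\|\Pi_lx\|_2^2\lesssim k\|x\|_2^2$. Interpolation with $L_\infty$ then gives $\sum_l\|\Pi_lx\|_3^3\lesssim k\|x\|_3^3$. We apply Proposition \ref{pro:local} to the composition of $\alpha$ with a dilation. As $\int\psi=0$, it yields
$$\sum_l\int_{2^l}^{2^{l+1}}\|B_k^\psi(r)\Pi_lx\|_3^3\,\frac{dr}r\lesssim k2^{-k(1+\eta)}\|x\|_3^3.$$
With $\xi=2^l\sqrt E$, the multiplier of $1-\Pi_l$ is at most $\min(1,2^{-4k}\xi^2)+\exp(-2^{4k}\xi^2)$. By \eqref{eq:mult}, the estimate
$$\sum_l\int_{2^l}^{2^{l+1}}\|B_k^\psi(r)(1-\Pi_l)x\|_p^p\,\frac{dr}r\lesssim2^{-2k}\|x\|_p^p$$
holds for $p=2$. It holds for $p=3$ by interpolation with $L_\infty$. \qed

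\section{Maximal ergodic theorems II}

In this section $n=1$, and we prove Proposition \ref{pro:local}.

\subsection{Circles as graphs}\label{ss:geom}
The circle with centre $(\zeta_0,t_0)$ and radius $r$ is given by
\begin{equation}\label{eq:circle}
|\zeta-\zeta_0|=r,\qquad t=t_0+\tfrac12\operatorname{Im}(\zeta_0\bar\zeta).
\end{equation}
Fix such a circle through the origin, with $r\sim1$. Let $c=(\zeta_0,t_0,r)$ range over a small neighbourhood $U\subset\R^4$ of it. Near the origin the circles are graphs $\zeta=\gamma(c,t)=\gamma_t(c)$.

We write $\zeta=w+iz$, $u=(t,w)$ and $y=(u,z)$. A dot denotes $\partial_t$, and $d$ denotes the differential in $c$. The slopes $\dot w$ lie in a short interval $\Q$. A pair $\nu=(\nu_0,\nu_1)$, always with $|\nu|\lesssim1$, stands for the plane $dz=\nu\cdot du$. A circle is tangent to this plane when $\dot z=\nu_0+\nu_1\dot w$.

\begin{lemma}\label{lem:geom}
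If $U$ and the time interval are small enough, the following hold.
\begin{enumerate}
\item[(i)] For each $t$, the map $c\mapsto(\gamma,\dot\gamma)(c,t)$ is a diffeomorphism. Thus the circles solve an equation $\ddot\gamma=\mathcal G(y;\dot\gamma)$.
\item[(ii)] For a point $y$ and a tangent plane $\nu$, the function
$$\Phi(q)=(-\nu_1,1)\cdot\mathcal G(y;q,\nu_0+\nu_1q)$$
satisfies $|\Phi'''|\sim1$ on $\Q$.
\item[(iii)] One has $d\gamma_t=M(c,t)(\ba_c+\kappa(c,t)\bb_c)$, where $M\in GL_2(\R)$, the map $(\ba_c,\bb_c):\R^4\to\R^2\times\R^2$ is an isomorphism, and $\kappa$ is scalar with $\dot\kappa\ne0$. All of these are smooth.
\item[(iv)] Let $\beta(c,t,\nu_1)$ be the unit vector in the direction $M(c,t)^T(-\nu_1,1)$. If $\nu(t)$ is tangent to the circle $c$ and $\beta(c,t,\nu_1(t))$ is constant, then $\dot\nu_1=\frac12\Phi'(\dot w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:circle} gives $\zeta_0\overline{\dot\gamma}=\operatorname{Re}(\gamma\overline{\dot\gamma})+2i$. So $c$ is a smooth function of $(t,\gamma,\dot\gamma)$, which proves (i). A second differentiation gives $\ddot\gamma=\frac i2|\dot\gamma|^2\dot\gamma$ where $\gamma=0$. There $\Phi'''=3(1+\nu_1^2)^2$, and (ii) follows by continuity.

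Write $\gamma=\zeta_0+r\omega$. Varying $c$ in \eqref{eq:circle} with $(\zeta,t)$ fixed, we see that $\ker d\gamma_t$ is defined by $\vartheta+\bar\omega\,d\zeta_0=0$, where
$$\vartheta=dr+\frac{2i}r\Big(dt_0+\frac12\operatorname{Im}(\bar\zeta_0\,d\zeta_0)\Big).$$
Put $\omega=\omega_0(1+i\kappa)/(1-i\kappa)$ for a fixed nearby $\omega_0$. The equation becomes $\ba+\kappa\bb=0$, with $\ba=\vartheta+\bar\omega_0d\zeta_0$ and $\bb=i(\vartheta-\bar\omega_0d\zeta_0)$. This proves (iii).

The fields $J=M(a+\kappa b)$, $a,b\in\R^2$, satisfy $\ddot J=\mathcal G_\gamma J+\mathcal G_{\dot\gamma}\dot J$. Evaluating where $a+\kappa b=0$ gives $2\dot MM^{-1}=\mathcal G_{\dot\gamma}-\ddot\kappa/\dot\kappa$. Under the hypothesis of (iv), the covector $\xi=(-\nu_1,1)$ therefore satisfies $\dot\xi=-\frac12\mathcal G_{\dot\gamma}^T\xi$ modulo $\xi$. Pairing with $(1,\nu_1)$ proves (iv).
\end{proof}

By (iii), the planes $\ker d\gamma_t$ and $\ker d\gamma_s$ make angles comparable to $|t-s|$. The same holds for their annihilators $\Pi_t=\operatorname{range}d\gamma_t^T$ and $\Pi_s$.

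We shall use the following rescaling twice. Fix $\phi>0$, a plane $\nu^0$, and a box of dimensions $\phi\times\phi\times\phi^2$ parallel to $\nu^0$, with a corner at $(u_0,z_0)$. Put
\begin{equation}\label{eq:resc}
\tilde u=\frac{u-u_0}\phi,\qquad\tilde z=\frac{z-z_0-\nu^0\cdot(u-u_0)}{\phi^2},\qquad\tilde\nu=\frac{\nu-\nu^0}\phi.
\end{equation}
Consider the circles that meet the box with $|\dot z-\nu^0\cdot\dot u|\lesssim\phi$. After dropping the tildes, they become
\begin{equation}\label{eq:model}
t\mapsto\big(w+qt,\ z+vt+\tfrac12\Phi(q)t^2\big)+O(\phi),\qquad|t|\lesssim1.
\end{equation}
Here $(w,z,q,v)$ are the bounded initial data, $\Phi$ is attached to $(u_0,z_0)$ and $\nu^0$, and the error is $O(\phi)$ in $C^1$. Both $dy$ and $dc$ acquire a Jacobian comparable to $\phi^4$.

\subsection{A fourth moment estimate}
For a smooth real amplitude $a$ supported in the region above, let
$$Af(c)=\int f(t,\gamma(c,t))\,a(c,t)\,dt.$$
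Let $P_\lambda$ be a smooth Fourier projection to $|\xi|\sim\lambda$ in $\R^3$. We write $X\lessapprox Y$ if $X\le C_\ve\lambda^\ve Y$ for every $\ve>0$.

\begin{proposition}\label{pro:four}
For $\M$-valued $f$ we have $\|AP_\lambda f\|_2\lessapprox\lambda^{-1/2}\|f\|_2$ and
$$\|AP_\lambda f\|_4^4\lesssim\lambda^{-1-\eta}\|f\|_\infty^2\|f\|_2^2.$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pro:local}]
The second estimate says that $AP_\lambda$ maps $(L_2,L_\infty)_{1/2,1}$ to $L_4$ with norm $O(\lambda^{-(1+\eta)/4})$. Real interpolation with the first gives
$$\|AP_\lambda f\|_3\lesssim\lambda^{-1/3-\eta}\|f\|_3.$$
The same holds for $\lambda^{-1}\partial_cAP_\lambda$, which is a sum of operators of the same type. Summing over dyadic $\lambda$ shows that the $L_3$ modulus of continuity of $Af$ is $O(|s|^{1/3+\eta}\|f\|_3)$.

By a partition of unity it suffices to treat $S_rx=\int\chi(r,\omega)\alpha(r\omega,0)x\,d\omega$, where $\chi$ has small support near some $(r_0,\omega_0)$. Let $f(y)$ be $\alpha(y)x$ times a cutoff equal to one near the origin. For $g$ near $(r_0\omega_0,0)^{-1}$ we have $\alpha(g)S_rx=Af(g,r)$ with a suitable amplitude. Since $\alpha(g)$ is an isometry and $\|f\|_3\lesssim\|x\|_3$, integration in $g$ finishes the proof.
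\end{proof}

We now prepare the proof of Proposition \ref{pro:four}. An error produced by repeated integration by parts, or by the tail of a Schwartz function, is called \emph{negligible}. It is given by a scalar kernel that is $O(\lambda^{-L})$ for every $L$ and decays rapidly. There are polynomially many such errors, and they change the quantities below by $O(\lambda^{-L})\|f\|_2^2$, so we omit them. The \emph{spectrum} of a function on a ball is the support, modulo negligible errors, of its Fourier transform after multiplication by a bump adapted to that ball.

Frequencies close to the direction $dt$ are negligible. After a finite decomposition and a rotation of $\zeta$, we may thus assume that $\|f\|_\infty\le1$ and that $\hat f$ is supported on covectors $\mu(dz-\nu\cdot du)$ with $|\mu|\sim\lambda$, $\mu$ of fixed sign, $|\nu_1|\le1$ and $|\nu_0|\lesssim1$. Let $\rho\sim\lambda^{1/2}$ be a power of two, and put
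$$\X=\lambda^{-1}\|f\|_2^2.$$

A smooth partition in the variable $\nu$ gives $f=\sum_\nu f_\nu$, $\nu\in\rho^{-1}\mathbb Z^2$. The corresponding kernels are adapted to plates of dimensions $\rho^{-1}\times\rho^{-1}\times\lambda^{-1}$, so $\|f_\nu\|_\infty\lesssim1$. Let $\omega_\rho(y)=\rho^3(1+\rho^2|y|^2)^{-10}$ and $h_\nu=|f_\nu|^2*\omega_\rho$. Then
\begin{equation}\label{eq:h}
\sum_\nu h_\nu\lessapprox1,\qquad\sum_\nu\|h_\nu\|_1\lesssim\|f\|_2^2,\qquad\pm\partial^\iota h_\nu\lesssim\rho^{|\iota|}h_\nu.
\end{equation}
For the first bound, note that on a cube of side $\rho^{-1}$ the $f_\nu$ depend only on the restriction of $f$ to the $\lambda^\ve$-dilate of the cube, and apply Plancherel's theorem to that restriction. We also have $h_\nu(y)\lesssim h_\nu(y')$ for $|y-y'|\lesssim\rho^{-1}$.

Let $\chi_i(t)$, $i\in\rho^{-1}\mathbb Z$, be a smooth partition of unity at scale $\rho^{-1}$. Put
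$$F_{i,\nu}=A(\chi_if_\nu),\qquad F_i=\sum_\nu F_{i,\nu},\qquad F_I=\sum_{i\in I}F_i.$$
A \emph{cell} is a ball $D\subset U$ of radius $\rho^{-1}$, with centre $c_D$. Integration by parts, in $t$ and in $c$ respectively, gives the following facts.
\begin{enumerate}
\item[(W1)] $F_{i,\nu}$ is negligible on $D$ unless $|\dot z-\nu_0-\nu_1\dot w|\le\lambda^\ve/\rho$ at $(c_D,i)$. In the latter case we call $(i,\nu)$ \emph{tangent} to $D$.
\item[(W2)] The spectrum of $F_{i,\nu}$ on $D$ is within distance $\lessapprox\rho$ of the set of covectors
$$\mu\,(\ba+\kappa(c_D,i)\bb)^T\beta(c_D,i,\nu_1),\qquad|\mu|\sim\lambda,\ \mu\text{ of fixed sign}.$$
\end{enumerate}
For tangent pairs these spectra have overlap $\lessapprox1$. So Plancherel's theorem and the Cauchy--Schwarz inequality in $t$ give
\begin{equation}\label{eq:energy}
\avg_D|F_I|^2\lessapprox\rho^{-2}\sum_{i\in I}\ \sum_{\nu:\,(i,\nu)\text{ tangent}}h_\nu(i,\gamma(c_D,i)).
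\end{equation}
For fixed $i$, $\gamma$ and $\nu$, tangency holds on a set of $\dot\gamma$ of measure $\lessapprox\rho^{-1}$. Hence, for disjoint intervals $I$ of length at least $\rho^{-1}$,
\begin{equation}\label{eq:triv}
\sum_I\|F_I\|_2^2\lessapprox\X,\qquad\|F_I\|_\infty\lesssim|I|.
\end{equation}
This contains the first assertion of Proposition \ref{pro:four}.

Let $N\sim\rho^{\eta_1}$ be a power of two, with $\eta_1>0$ small, and let $m\in[N/\rho,1]$ be dyadic. Cover $U$, with bounded overlap, by balls $\Delta$ of radius $(\rho m)^{-1}$ and centres $c_\Delta$. Partition the unit circle into arcs $B$ of length $\sim\rho^{-1}$. Define
$$F^\Delta_{I,B}=\sum\big\{F_{i,\nu}:\ i\in I,\ \beta(c_\Delta,i,\nu_1)\in B\big\}.$$
If $|t-t'|\lesssim m$, the matrix $M(c,t)M(c,t')^{-1}$ varies by $O(\rho^{-1})$ as $c$ ranges over $2\Delta$. Therefore
\begin{equation}\label{eq:stable}
\rho^{-1}+|\beta(c,t,\nu_1)-\beta(c,t',\nu_1')|\ \text{ is constant up to a bounded factor for }c\in2\Delta.
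\end{equation}

The second assertion of Proposition \ref{pro:four} follows from the next two propositions. In both, $\eta$ is independent of $\eta_1$.

\begin{proposition}\label{pro:narrow}
If $\eta_1$ is small enough and $I$ runs over the dyadic intervals of length $m$, then
$$\sum_I\sum_\Delta\sum_B\int_{2\Delta}\tau|F^\Delta_{I,B}|^4\lessapprox N^{-\eta}m^2\X.$$
\end{proposition}

\begin{proposition}\label{pro:kakeya}
Let $h_\nu\ge0$, $\nu\in\rho^{-1}\mathbb Z^2$, have the properties stated in and after \eqref{eq:h}. For nonnegative smooth cutoffs $\chi$ and $a_*$, put
$$H(c)=\int\sum_\nu h_\nu(t,\gamma(c,t))\,\chi\big(\rho(\dot z-\nu_0-\nu_1\dot w)\big)\,a_*(c,t)\,dt.$$
Then $\|H\|_2^2\lessapprox\rho^{-1-\eta}\|f\|_2^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pro:four}]
\emph{Step 1: separation in time.} Let $K$ be a dyadic number comparable to a small power of $\lambda$. Expand $|Af|^2=\sum F_{I_1}^*F_{I_2}$ over dyadic intervals of length $1/K$. The sum over equal or adjacent intervals lies between $\pm3\sum_I|F_I|^2$. By \eqref{eq:triv}, the square of its $L_2$ norm is $\lessapprox K^{-1}\X$. For the other terms,
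$$\|F_{I_1}^*F_{I_2}\|_2^2=\int\tau(|F_{I_1}^*|^2|F_{I_2}^*|^2).$$
We replace $f$ by $f^*$ and use $|F_{I_2}|^2\lesssim W:=\rho\sum_{j\in I_2}|F_j|^2$. It then remains to bound $K^4\int\tau(|F_{I_1}|^2W)$, where $I_1$ and $I_2$ are at distance at least $1/K$.

Let $\phi=N/\rho$. The Whitney decomposition of $I_1\times I_1$ gives
\begin{equation}\label{eq:whitney}
|F_{I_1}|^2=S+\sum_{m\ge\phi}\ \sum_{(I,I')}F_I^*F_{I'}.
\end{equation}
For each dyadic $m$ there are $O(1/m)$ pairs $(I,I')$ of dyadic intervals of length $m$, at distance between $m$ and $2m$. The remainder satisfies
$$\pm S\le3\sum_{|I|=\phi}|F_I|^2\lesssim\phi W',\qquad W'=\rho\sum_{i\in I_1}|F_i|^2.$$

\emph{Step 2: the term $S$.} Let $X=|\chi_DF_i|^2$ and $Y=|\chi_DF_j|^2$, where $i\in I_1$, $j\in I_2$ and $\chi_D$ is a bump adapted to a cell. By (W2), their spectra are within $\lessapprox\rho$ of $\Pi_i$ and $\Pi_j$ respectively. So the spectra meet only in a ball of radius $\lessapprox K\rho$. Positivity gives $|\tau(\hat X(\xi)^*\hat Y(\xi))|\le\tau(\int X\int Y)$. By Plancherel's theorem,
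$$\avg_D\tau(W'W)\lessapprox K^4\,\tau(\avg_{2D}W'\cdot\avg_{2D}W).$$
By \eqref{eq:energy}, both averages are $\lessapprox H(c)$ for every $c\in D$. Here $H$ is formed with the sums $\sum_{|\nu'-\nu|\lessapprox1/\rho}h_{\nu'}$ in place of $h_\nu$. Proposition \ref{pro:kakeya} now gives
\begin{equation}\label{eq:near}
\Big|\int\tau(SW)\Big|\lessapprox K^4N\rho^{-\eta}\X.
\end{equation}

\emph{Step 3: the Whitney terms.} Fix $m$ and $(I,I')$. Insert a partition of unity $\sum_\Delta\chi_\Delta^2$ with $\chi_\Delta$ supported in $2\Delta$, and expand $F_I^*F_{I'}$ into the products $(F_{I,B}^\Delta)^*F_{I',B'}^\Delta$. We make three observations.

(a) Only the pairs with $\operatorname{dist}(B,B')\lessapprox K/\rho$ contribute to $\int\chi_\Delta^2\tau(F_I^*F_{I'}W)$. To see this, work on a cell and restrict all frequencies to $\ker d\gamma_j$. Those of $|F_j|^2$ have size $\lessapprox\rho$. By (W2), those of $F_{i,\nu}^*F_{i',\nu'}$ are within $\lessapprox\rho$ of
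$$\bb^T\big[\mu'(\kappa(i')-\kappa(j))\beta'-\mu(\kappa(i)-\kappa(j))\beta\big].$$
The map $\bb$ is invertible on $\ker d\gamma_j$, and both scalar coefficients have size $\gtrsim\lambda/K$. So the integral is negligible unless $|\beta-\beta'|\lessapprox K/\rho$. Now use \eqref{eq:stable}.

(b) On each cell, the products have spectrum in $|\xi|\gtrsim m\lambda$. So we may replace $W$ by $W_m$, its image under a smooth projection to $|\xi|\gtrsim m\lambda$. Such a frequency is within $\lessapprox\rho$ of $\Pi_j$ for $\lessapprox1/m$ indices $j$. By Plancherel's theorem on cells and \eqref{eq:triv},
$$\|W_m\|_2^2\lessapprox m^{-1}\rho^2\sum_j\|F_j\|_4^4\lessapprox m^{-1}\X.$$

(c) The remaining products are almost orthogonal on $\Delta$. Let $t_*$ be the midpoint of the gap between $I$ and $I'$. Use $(\gamma,\dot\gamma)(c,t_*)$ as coordinates, and take the Fourier transform in the second pair of variables. In these coordinates
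$$\gamma_t=\gamma+(t-t_*)\dot\gamma+(t-t_*)^2\,\Gamma(\gamma,\dot\gamma,t)$$
with $\Gamma$ smooth. For $|t-t_*|\lesssim m$, the derivative $\partial\gamma_t/\partial\dot\gamma$ therefore varies by $O(m/\rho)$ on $2\Delta$. At $c_\Delta$ it equals $(\kappa(t)-\kappa(t_*))M(t)\bb$, with $\bb$ restricted to $\ker d\gamma_{t_*}$.

Let $\beta_B$ be the centre of $B$. Integration by parts shows that the partial spectrum of $\chi_\Delta F^\Delta_{I,B}$ is within $\lessapprox m\rho$ of $\{s\bb^T\beta_B:|s|\sim m\lambda\}$. The sign of $s$ is fixed, and it is the opposite one for $I'$. Thus the frequencies of $\chi_\Delta^2(F_{I,B}^\Delta)^*F_{I',B'}^\Delta$ have length $\sim m\lambda$, and their directions determine $B$ up to $\lessapprox K$ choices.

Let $Z_{I,\Delta}=\sum_B\int_{2\Delta}\tau|F_{I,B}^\Delta|^4$. By (a), (b), (c) and H\"older's inequality,
$$\Big|\int\chi_\Delta^2\,\tau(F_I^*F_{I'}W)\Big|\lessapprox K^C(Z_{I,\Delta}+Z_{I',\Delta})^{1/2}\,\|W_m\|_{L_2(2\Delta)}.$$
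Sum over $\Delta$ and over the $O(1/m)$ pairs by the Cauchy--Schwarz inequality. By Proposition \ref{pro:narrow}, the terms of scale $m$ in \eqref{eq:whitney} contribute
$$\lessapprox K^Cm^{-1/2}(N^{-\eta}m^2\X)^{1/2}(m^{-1}\X)^{1/2}=K^CN^{-\eta/2}\X.$$

There are $O(\log\lambda)$ scales. Together with Step 1 and \eqref{eq:near}, this gives
$$\|Af\|_4^4\lessapprox\big(K^{-1}+K^CN\rho^{-\eta}+K^CN^{-\eta/2}\big)\X.$$
We choose first $N$ and then $K$ to be sufficiently small powers of $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:narrow}}
On $\R^5$, with coordinates $(t,w,z,\nu_0,\nu_1)$, consider the divergence free vector fields
$$X_q=\partial_t+q\partial_w+(\nu_0+q\nu_1)\partial_z+\big(\Phi(q)-\tfrac q2\Phi'(q)\big)\partial_{\nu_0}+\tfrac12\Phi'(q)\partial_{\nu_1},\qquad q\in\Q.$$
An integral curve of $X_q$ consists of a model curve \eqref{eq:model} together with a tangent plane moving as in Lemma \ref{lem:geom}(iv).

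Let $\varpi\ge0$ be a continuous, positive definite function with compact support, at least $1$ on a large interval. Put
$$\mathcal Se=\int_\Q\int\varpi(s)\,e\circ\exp(sX_q)\,ds\,dq.$$
This operator is bounded and positive semidefinite on $L_2$.

\begin{lemma}\label{lem:walk}
For $e:\R^5\to\M_+$ and $0<\ve<1$,
$$\|\mathcal S^5e\|_\infty\lesssim\ve\|e\|_\infty+\ve^{-C}\Big\|\int e\Big\|_\infty.$$
\end{lemma}

\begin{proof}
The fields $\partial_t+\nu_0\partial_z$, $\partial_w+\nu_1\partial_z$, $\partial_{\nu_0}$, $\partial_{\nu_1}$ and $\partial_z$ generate a Heisenberg group. It acts simply transitively on $\R^5$ and preserves Lebesgue measure. With respect to the first four fields, $X_q$ has the coordinates
$$\mathbf w(q)=\big(1,\,q,\,\Phi-\tfrac q2\Phi',\,\tfrac12\Phi'\big).$$
The Wronskian of $\mathbf w$ is $\frac14(\Phi''')^2$. Since $\Q$ is short, the determinant of any four vectors $\mathbf w(q_j)$ is comparable to the Vandermonde determinant of the $q_j$. Also $[X_q,X_{q'}]=o(q,q')\partial_z$, where
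$$o(q,q')=\Phi(q)-\Phi(q')-\tfrac12(q-q')(\Phi'(q)+\Phi'(q')).$$
By the trapezoidal rule, $|o(q,q')|\sim|q-q'|^3$.

The parameters for which two of $q_1,\dots,q_5$ are within $\ve$ contribute $O(\ve\|e\|_\infty)$ to $\mathcal S^5e$. Fix any other choice, and write $o_{jl}=o(q_j,q_l)$. In exponential coordinates, the composition of the five flows is
$$s\mapsto\Big(\sum_js_j\mathbf w(q_j),\ \pm P(s)\Big),\qquad P(s)=\frac12\sum_{j<l}s_js_l\,o_{jl}.$$
The kernel of the linear part is spanned by a unit vector $\mathbf k$, all of whose entries have size $\gtrsim\ve^C$. Since $\sum_l\mathbf k_lo_{2l}=0$, the coefficient of $s_2$ in the linear form $\partial_{\mathbf k}P$ is $\mathbf k_1o_{12}$. This has size $\gtrsim\ve^C$.

So the Jacobian of our map is $\gtrsim\ve^{C'}$ outside a set of $s$ of measure $O(\ve)$. Where the Jacobian does not vanish, the map is at most two-to-one, because $P$ has degree at most two on each line parallel to $\mathbf k$. A change of variables proves the lemma.
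\end{proof}

\emph{Step 1: shorter intervals.} Let $\phi=N/\rho$, and split $I$ into intervals $J$ of length $\phi$. Fix $\Delta$, $B$ and a cell. By (W2) and \eqref{eq:stable}, a fixed linear projection to $\R^2$ sends the spectra of the $F^\Delta_{J,B}$ into sectors of length $\sim\lambda$ and angle $\sim\phi$, with bounded overlap. Indeed, write a covector as $\ba^T\xi'+\bb^T\xi''$ and take the components of $\xi'$ and $\xi''$ along $\beta$.

The smooth projections $P_J$ to these sectors are convolutions with measures of bounded mass. So the map $(g_J)\mapsto\sum P_Jg_J$ has norm $O(1)$ from $\ell_2(L_2)$ to $L_2$, and norm $O(m/\phi)$ from $\ell_\infty(L_\infty)$ to $L_\infty$. By interpolation,
$$\int_D\tau|F_{I,B}^\Delta|^4\lesssim(m/\phi)^2\sum_J\int_{2D}\tau|F^\Delta_{J,B}|^4.$$
It thus suffices to prove, with $J$ running over all dyadic intervals of length $\phi$, that
\begin{equation}\label{eq:short}
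\sum_J\sum_\Delta\sum_B\int_{C\Delta}\tau|F^\Delta_{J,B}|^4\lessapprox N^{-2-\eta}\phi^4\|f\|_2^2.
\end{equation}

\emph{Step 2: rescaling.} On each cell $D$ we keep only the tangent terms of $F_{J,B}^\Delta$. Their indices $\nu$ lie within $O(\phi)$ of one point $\nu^0\in\phi\mathbb Z^2$, and we group the pairs $(D,B)$ according to $\nu^0$.

For fixed $J$ and $\nu^0$, tile $\{t\in J\}$ by boxes of dimensions $\phi\times\phi\times\phi^2$ parallel to $\nu^0$. Each relevant arc stays in a bounded dilate of the box in which it starts. Apply \eqref{eq:resc} to one box. The functions $f_\nu$ become functions $g_\nu$, with $\nu\in N^{-1}\mathbb Z^2$ bounded, whose frequency in $z$ has size $\sim N^2$. Also $F_{J,B}^\Delta$ becomes $\phi$ times an integral over $|t|\lesssim1$.

In this integral we freeze the amplitude at the initial time and drop the error $O(\phi)$ in \eqref{eq:model}. By the mean value theorem and Bernstein's inequality, the total effect on \eqref{eq:short} is $O(N^C\phi^8\sum_\nu\|f_\nu\|_4^4)$. This is acceptable if $\eta_1$ is small. We are left with the functions
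$$G_B(w,z,q,v)=\sum_{(i,\nu)}\int\chi_i(t)\,g_\nu\big(t,w+qt,z+vt+\tfrac12\Phi(q)t^2\big)\,dt,$$
where the $\chi_i$ now have scale $1/N$.

The range of summation depends on $B$ and on the cell. By (W1), \eqref{eq:stable} and Lemma \ref{lem:geom}(iv), each $\nu$ in the sum is within $\lessapprox1/N$ of the plane carried at time $i$ by the integral curve of $X_q$ issuing from
\begin{equation}\label{eq:start}
(0,\,w,\,z,\,v-qb,\,b).
\end{equation}
Here the numbers $b=b(B)$ are $\gtrsim1/N$ separated. For fixed $q$, a cube $\Box$ of side $1/N$ in $(w,z,v)$ meets $O(1)$ cells. So we may assume that the range of summation is constant on each such cube.

Cover the relevant bounded region of $\R^3$ by cubes $\Omega$ of side $1/N$, with centres $y_\Omega$ and a smooth partition of unity $\chi_\Omega$. Put
$$\mathsf h_{\Omega,\nu}=(|g_\nu|^2*\omega_N)(y_\Omega),\qquad\mm=N^{-3}\sum_{\Omega,\nu}\tau(\mathsf h_{\Omega,\nu}).$$
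The sum of $\phi^4\mm$ over all $J$, $\nu^0$ and boxes is $O(\|f\|_2^2)$. Hence \eqref{eq:short} follows from
\begin{equation}\label{eq:modelnarrow}
\sum_B\int\tau|G_B|^4\lessapprox N^{-2-\eta}\mm.
\end{equation}

\emph{Step 3: a spectral decomposition.} As in \eqref{eq:h}, we have $\sum_\nu\mathsf h_{\Omega,\nu}\lessapprox1$. On the support of $\chi_\Omega$ we have both $|g_\nu|^2\lesssim1$ and $|g_\nu|^2\lesssim N\mathsf h_{\Omega,\nu}$. The second bound holds because $g_\nu$ is reproduced by a kernel of bounded $L_1$ norm which is $O(N\omega_N)$.

Let $e^d_{\Omega,\nu}$ be the spectral projection of $\mathsf h_{\Omega,\nu}$ on $(d,2d]$, for $d=2^jN^{-3/2}$, $j\ge0$. Let $e^0_{\Omega,\nu}$ be its spectral projection on $[0,N^{-3/2}]$. Replacing $g_\nu$ by $\sum_\Omega\chi_\Omega g_\nu e^d_{\Omega,\nu}$ splits $G_B$ into $O(\log\lambda)$ parts $G_B^d$.

Fix $q$, $\Box$ and $B$. Let $\sum'$ denote summation over the pairs $(\Omega,\nu)$ that contribute. There are $\lessapprox1$ of them for each $i$. The term with index $i$ has spectrum in $(z,v)$ within $\lessapprox N$ of $\{\mu(1,i):|\mu|\sim N^2\}$, and these sets have overlap $\lessapprox1$. As in \eqref{eq:energy}, we get
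\begin{equation}\label{eq:avgG}
\avg_\Box|G_B^d|^2\lessapprox N^{-2}{\sum}'\,e^d_{\Omega,\nu}\mathsf h_{\Omega,\nu}e^d_{\Omega,\nu}.
\end{equation}

For fixed $q$, each $(\Omega,\nu)$ occurs for $\lessapprox1$ pairs $(\Box,B)$. Therefore $\sum_B\|G_B^0\|_2^2\lessapprox N^{-2}\mm$. Since $|G_B^0|^2\lessapprox N^{-1/2}$, the part $G^0_B$ satisfies \eqref{eq:modelnarrow}.

Now let $d\ge N^{-3/2}$, and put $\Theta=N^{-1}\sum'e^d_{\Omega,\nu}$. Then $|G_B^d|^2\lessapprox\Theta$ on $\Box$, and the right side of \eqref{eq:avgG} is $\lesssim N^{-1}d\,\Theta$. Hence
\begin{equation}\label{eq:theta}
\avg_\Box\tau|G_B^d|^4\lessapprox N^{-1}d\,\tau(\Theta^2).
\end{equation}
Let $e(y,\nu)$ be the sum of the $e^d_{\Omega,\nu'}$ for which $(y_\Omega,\nu')$ is within $C\lambda^\ve/N$ of $(y,\nu)$. Since $d\,e^d_{\Omega,\nu}\le\mathsf h_{\Omega,\nu}$, we have
$$\|e\|_\infty\lessapprox1,\qquad\Big\|\int e\Big\|_\infty\lessapprox N^{-2}d^{-1}\le N^{-1/2},\qquad\|e\|_1\lessapprox N^{-2}d^{-1}\mm.$$
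Moreover, $\Theta$ is bounded by a constant times the integral of $e$ along the curve of $X_q$ issuing from \eqref{eq:start}. This holds for all $(w,z,v)\in\Box$ and $|b-b(B)|\le1/N$.

We integrate \eqref{eq:theta}, and bound the sum over $B$ by $N\int db$. The flow preserves measure, so expanding the square gives
$$\sum_B\int\tau|G_B^d|^4\lessapprox d\,\langle\mathcal Se,e\rangle.$$
By the spectral theorem for $\mathcal S$ and Lemma \ref{lem:walk},
$$\langle\mathcal Se,e\rangle\le\langle\mathcal S^5e,e\rangle^{1/5}\|e\|_2^{8/5}\le\|\mathcal S^5e\|_\infty^{1/5}\|e\|_\infty^{4/5}\|e\|_1\lessapprox N^{-\eta}\|e\|_1.$$
This proves \eqref{eq:modelnarrow}. \qed

\subsection{Proof of Proposition \ref{pro:kakeya}}
The main point is the following inequality, whose trivial version has $\delta$ in place of $\delta^{1+\eta}$.

\begin{lemma}\label{lem:cubic}
Let $h_\nu:\R^2\to\M_+$ be finitely many functions, indexed by points $\nu\in\R^2$ and supported in $|u|\lesssim1$. Assume that $\sum_\nu h_\nu\le1$, and put $\mm=\sum_\nu\|h_\nu\|_1$. For $q\in\Q$ and $0<\delta<1$ define
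$$V(q,w,v)=\int\sum_\nu h_\nu(t,w+qt)\,1_{\{|v+t\Phi(q)-\nu_0-q\nu_1|\le\delta\}}\,dt.$$
Then $\|V\|_2^2\lesssim\delta^{1+\eta}\mm$.
\end{lemma}

\begin{proof}
\emph{Reduction to a cubic trace.} Take a Schwartz function $\chi\ge0$, at least $1$ on a large interval, with $\hat\chi$ supported in $[-1,1]$. Define $\tilde V$ like $V$, with $\chi(\cdot/\delta)$ in place of the indicator. Put
$$R(u,\nu)=\int_\Q\tilde V\big(q,\,w-qt,\,\nu_0+q\nu_1-t\Phi(q)\big)\,dq,\qquad\tilde h(u,\nu)=\delta^{-2}\sum_{|\nu'-\nu|\le\delta}h_{\nu'}(u).$$
Writing out one factor of $V^2$ gives $\|V\|_2^2\lesssim\delta\iint\tau(\tilde hR)\,d\nu\,du$. We have $\|\tilde h\|_\infty\le\delta^{-2}$ and $\|\tilde h\|_1\lesssim\mm$, so $\|\tilde h\|_{3/2}\lesssim(\delta^{-1}\mm)^{2/3}$. Since $R\ge0$, H\"older's inequality reduces the lemma to
\begin{equation}\label{eq:R3}
\iint\chi_0(t)\,\tau(R^3)\,d\nu\,du\lesssim\delta^{2+\eta}\mm,
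\end{equation}
where $\chi_0\ge0$ is a smooth cutoff.

Write $\tilde V(q,w,v)=\delta\int_{|\mu|\le1/\delta}Y_\mu(q,w)e^{i\mu v}d\mu$. Each $Y_\mu(q,w)$ is an integral in $t$ of a combination of the $h_\nu(t,w+qt)$ with bounded coefficients. Therefore
\begin{equation}\label{eq:Y}
\|Y_\mu\|_\infty\lesssim1,\qquad\int\|Y_\mu(q,w)\|_2^2\,dw\lesssim\mm\quad\text{for every }q\text{ and }\mu.
\end{equation}

Expand $R^3$ as an integral over $q_1,q_2,q_3$. By cyclicity of the trace, we may suppose that $q_3=\theta q_1+(1-\theta)q_2$ with $0\le\theta\le1$. Integration in $\nu$ forces the three frequencies to be $\theta\mu$, $(1-\theta)\mu$ and $-\mu$. It produces a factor $|q_1-q_2|^{-1}$, which cancels against $dq_3=|q_1-q_2|\,d\theta$.

Using divided differences, we have
$$\theta\Phi(q_1)+(1-\theta)\Phi(q_2)-\Phi(q_3)=\theta(1-\theta)(q_1-q_2)^2\,\Phi[q_1,q_2,q_3].$$
So the left side of \eqref{eq:R3} is a constant times $\delta^3\int_{|\mu|\le1/\delta}\int_0^1\mathcal J\,d\theta\,d\mu$, where
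$$\mathcal J=\int\tau\big(Y^1(q_1,w_1)Y^2(q_2,w_2)Y^3(q_3,w_3)\big)\,e^{i\varkappa(w_1-w_2)\Psi}\chi_0(t)\,dt\,dw\,dq_1\,dq_2.$$
Here $Y^1,Y^2,Y^3$ are the $Y_\mu$ at the three frequencies, and
$$w_j=w-q_jt,\qquad\varkappa=\mu\theta(1-\theta),\qquad\Psi=(q_1-q_2)\Phi[q_1,q_2,q_3].$$

\emph{Removing the degenerate set.} We have $\partial_\theta\Psi=(q_1-q_2)^2\Phi[q_1,q_2,q_3,q_3]$. Hence
$$\partial_\theta\partial_{q_1}\partial_{q_2}\Psi=-\tfrac13\Phi'''(q_1)+O(|\Q|),$$
which is bounded away from zero.

Let $0<\ve<1$, and divide $\Q^2$ into squares whose side is a small multiple of $\ve$. Given $\theta$, call a square \emph{good} if $|q_1-q_2|\ge\ve$ and $|\partial_{q_1}\partial_{q_2}\Psi|\ge\ve$ on its double. The triples $(\theta,q_1,q_2)$ coming from the other squares form a set of measure $O(\ve)$. For each triple, the integral in $(t,w)$ is $O(\mm)$ by \eqref{eq:Y}. These squares therefore contribute $O(\ve\mm)$ to $\int\mathcal J\,d\theta$.

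\emph{The good squares.} On a good square, change variables from $(t,w)$ to $(w_3,s)$, where $s=w_1-w_2$. Then $w_1=w_3+(1-\theta)s$ and $w_2=w_3-\theta s$. By the Cauchy--Schwarz inequality and \eqref{eq:Y}, the contribution to $\mathcal J$ is $O(\ve^{-1}\mm^{1/2}\mathcal I^{1/2})$, where
$$\mathcal I=\int\Big\|\int Y^1(q_1,w_1)Y^2(q_2,w_2)\,e^{i\varkappa s\Psi}\chi_0\Big(\frac s{q_2-q_1}\Big)ds\Big\|_2^2\,dw_3\,dq_1\,dq_2.$$
Expand the square, calling the second variable $s+l$. By cyclicity, the trace that appears is $\tau(Z_1(q_1)Z_2(q_2))$, with
\begin{align*}
Z_1(q_1)&=Y^1(q_1,w_1)^*\,Y^1(q_1,w_1+(1-\theta)l),\\
Z_2(q_2)&=Y^2(q_2,w_2-\theta l)\,Y^2(q_2,w_2)^*.
\end{align*}
Fix $w_1$, $w_2$ and $l$, all of which are bounded. The integral in $(q_1,q_2)$ has phase $\varkappa l\Psi$, and the derivatives of its amplitude are bounded by powers of $\ve^{-1}$.

We use H\"ormander's estimate \cite{Hor}: if $|\partial_{q_1}\partial_{q_2}\Psi|\ge\ve$ on the square, then the operator with this kernel has norm $O(\ve^{-C}|\varkappa l|^{-1/2})$ on $L_2$. The dependence on $\ve$ follows from $TT^*$ and two integrations by parts. We apply it to $L_2(\M)$-valued functions. Since $\|Z_j(q_j)\|_2\lesssim\|Y^j(q_j,w_j)\|_2$, integration in $w_1$, $w_2$ and $l$ gives $\mathcal I\lesssim\ve^{-C}|\varkappa|^{-1/2}\mm$.

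The good squares thus contribute $O(\ve^{-C}|\varkappa|^{-1/4}\mm)$ to $\mathcal J$. After integration in $\mu$ and $\theta$, the left side of \eqref{eq:R3} is
$$\lesssim\delta^2(\ve+\ve^{-C}\delta^{1/4})\mm.$$
Taking $\ve$ to be a small power of $\delta$ proves \eqref{eq:R3}.
\end{proof}

We now prove Proposition \ref{pro:kakeya}. Let $\Lambda=\rho^{1-\eta_2}$, with $\eta_2>0$ small. Write $H=H^{\rm lo}+H^{\rm hi}$ by means of a smooth Fourier cutoff at $|\xi|\sim\Lambda$.

\emph{Low frequencies.} For fixed $t$, $\gamma$ and $\nu$, the cutoff in the definition of $H$ confines $\dot\gamma$ to a strip of width $O(1/\rho)$. By \eqref{eq:h} and Lemma \ref{lem:geom}(i), we get $\|H\|_1\lesssim\rho^{-1}\|f\|_2^2$ and $\|H^{\rm lo}\|_\infty\lessapprox\Lambda/\rho$. Hence
\begin{equation}\label{eq:lo}
\|H^{\rm lo}\|_2^2\lessapprox\rho^{-1-\eta_2}\|f\|_2^2.
\end{equation}

\emph{High frequencies.} Now put $\phi=\rho^{-1/2}$. Write $H=\sum H_{I,L}$, where $t\in I$ and $\nu_1\in L$, and $I$ and $L$ are intervals of length $\phi$ with centres $t_I$ and $\nu_L$. Fix a ball of radius $\phi$ in $U$. Let $\mathbf v_{I,L}$ be the vector which satisfies $d\gamma_{t_I}\mathbf v_{I,L}=0$ and $d\dot\gamma_{t_I}\mathbf v_{I,L}=(1,\nu_L)$ at the centre of the ball.

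On the ball, the derivatives of $\gamma_t$ and of $\dot z-\nu_0-\nu_1\dot w$ along $\mathbf v_{I,L}$ are $O(\phi)$. Since $\rho=(\rho\phi)^2$, it follows from \eqref{eq:h} that each derivative of $H_{I,L}$ in this direction costs $O(\rho\phi)$. So the spectrum of $H_{I,L}$ on the ball lies in $|\xi\cdot\mathbf v_{I,L}|\lessapprox\rho\phi$.

Let $|\xi|\gtrsim\Lambda$. The planes $\ker d\gamma_t$ are transversal, so for some $t_\xi$ the restriction of $\xi$ to $\ker d\gamma_t$ has norm $\gtrsim\Lambda|t-t_\xi|$. For given $I$, the covector $\xi$ therefore lies in
$$\lessapprox\min\Big(\phi^{-1},\ 1+\frac\rho{\Lambda|t_I-t_\xi|}\Big)$$
of these spectra. Summing over $I$ and applying Plancherel's theorem on each ball, we obtain
\begin{equation}\label{eq:hi}
\|H^{\rm hi}\|_2^2\lessapprox\rho^{\eta_2}\phi^{-1}\sum_{I,L}\|H_{I,L}\|_2^2.
\end{equation}

Split $H_{I,L}$ further into pieces on which $\nu$ is within $O(\phi)$ of a point $\nu^0\in\phi\mathbb Z^2$, and $y$ is in a box of dimensions $\phi\times\phi\times\phi^2$ parallel to $\nu^0$. Only $O(1)$ pieces are nonzero at any given $c$. Apply \eqref{eq:resc} to one piece.

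The box has thickness $\phi^2=1/\rho$. Up to a constant factor, we may therefore replace $h_\nu$ by its value at $z=0$, and drop the error in \eqref{eq:model}. The tangency condition becomes
$$|v+t\Phi(q)-\nu_0-q\nu_1|\lesssim\phi.$$
Thus the piece is $\lesssim\phi V(q,w,v)$ and is supported in $|z|\lesssim1$, where $V$ is as in Lemma \ref{lem:cubic} with $\delta\sim\phi$.

The sum of $\phi^4\mm$ over all pieces is $O(\|f\|_2^2)$. So the lemma, applied after dividing the $h_\nu$ by $C_\ve\lambda^\ve$, gives
$$\sum_{I,L}\|H_{I,L}\|_2^2\lessapprox\phi^{3+\eta}\|f\|_2^2.$$
By \eqref{eq:hi}, $\|H^{\rm hi}\|_2^2\lessapprox\rho^{-1+\eta_2-\eta/2}\|f\|_2^2$. We take $\eta_2=\eta/4$ and combine this with \eqref{eq:lo}. \qed

This completes the proof of Theorem \ref{thm:max}.

\section{Individual ergodic theorems}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
We claim that
\begin{equation}\label{eq:tails}
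\Big\|{\sup_{r\ge R}}^+(\alpha(\sigma_r)x-\E x)\Big\|_p+\Big\|{\sup_{r\le1/R}}^+(\alpha(\sigma_r)x-x)\Big\|_p\longrightarrow0\qquad(R\to\infty),
\end{equation}
and that the same holds for the column norms if $p>2$.

By Theorem \ref{thm:max}, it suffices to consider a dense set of $x$. For $y\in L_1(\M)\cap\M$, the spectral theorem and interpolation give $T_ty\to y$ as $t\to0$ and $T_ty\to\E y$ as $t\to\infty$, in $L_p$. The claim is trivial for invariant elements. So we may take $x=(T_\ve-T_{1/\ve})y$ with $y$ self-adjoint, and then $\E x=0$.

The function $|e^{-\ve E}-e^{-E/\ve}|^2(1+|\log E|)$ is bounded. By Lemma \ref{lem:sph}, the quantity
$$\int_1^\infty\|\alpha(\sigma_r)x\|_p^p\,\frac{dr}r+\int_0^1\|\alpha(\sigma_r)x-x\|_p^p\,\frac{dr}r$$
is therefore finite for $p=2$. As $x\in\M$, it is finite for all $p\ge2$.

Apply Lemma \ref{lem:sob} on half-lines. It shows that the column norms of the tails of $B_0(r)x$ at infinity, and of $B_0(r)x-x$ at zero, tend to $0$. For each $k\ge1$, the same holds for $B_k(r)x$ at both ends, by Proposition \ref{pro:global} and \eqref{eq:L2}. The column norms of $B_k(\cdot)x$ decay geometrically in $k$ when $p>2$, and also when $p=2$ and $n\ge2$. This proves the claim in these cases. If $p<2$, interpolate between $L_2$ and an exponent in $(2n/(2n-1),p)$, where \eqref{eq:max} applies.

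Now let $x\in L_p(\M)$ be self-adjoint, and let $G(r)=\alpha(\sigma_r)x-\E x$. By \eqref{eq:tails}, there are $R_j\to\infty$ and $a_j\ge0$ with $\|a_j\|_p\le4^{-j}$ and $-a_j\le G(r)\le a_j$ for $r\ge R_j$. Put
$$e=\bigwedge_{j\ge j_0}1_{[0,2^{-j}]}(a_j).$$
Then $\tau(1-e)\le\sum_{j\ge j_0}2^{-jp}$, and $\|eG(r)e\|_\infty\le2^{-j}$ for $r\ge R_j$ and $j\ge j_0$. This is b.a.u.\ convergence.

For $p>2$ we can choose $a_j$ with $|G(r)|^2\le a_j^2$. Then $\|G(r)e\|_\infty\le2^{-j}$, which is a.u.\ convergence. The limit $r\to0$ is treated in the same way, and a general $x$ is split into its real and imaginary parts.
\end{proof}

\end{document}
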